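\documentclass[11pt,reqno,a4paper,oneside]{amsbook}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{section}{chapter}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{applem}{Lemma}[chapter]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Dual}{\mathbb{D}}
\newcommand{\T}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
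\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Zp}{\widehat{\Z}'}
\newcommand{\Kb}{\bar{K}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\iHom}{\underline{Hom}}
\DeclareMathOperator{\iEnd}{\underline{End}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\textbf{Local monodromy with arbitrary coefficients\\[0.2cm] and in non-abelian cohomology}}

\vspace{1.2cm}
{\Large\textbf{Abstract}}
\end{center}

\vspace{0.4cm}
We prove Grothendieck's local monodromy theorem for coefficients which are not assumed to come from geometry or arithmetic. On a proper variety over a strictly henselian discretely valued field, every indecomposable $\ell$-adic local system can be twisted by a character of the inertia group so that inertia acts quasi-unipotently on its cohomology and on all its stalks. We extend this to a decomposition of the constructible derived category of any variety. As an application we obtain a local monodromy theorem for non-abelian cohomology: at every irreducible local system with finite orbit, inertia acts quasi-unipotently on the tangent space of the space of local systems.

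\tableofcontents

\chapter*{Introduction}

\section*{Overview}

Let $R$ be a strictly henselian discrete valuation ring with fraction field $K$ and inertia group $I=\Aut(\Kb/K)$, and let $\ell$ be a prime which is invertible in $R$. An $\ell$-adic representation of $I$ is \textit{quasi-unipotent} if some open subgroup acts by unipotent operators. By Grothendieck's local monodromy theorem, $H^i(X_{\Kb},\Ql)$ is quasi-unipotent for every $K$-variety $X$ (see \cite[Exp.~I]{SGA7}, \cite[\S1]{Illusie}).

What happens if $\Ql$ is replaced by a local system $L$ on $X$? The group $I$ has characters of infinite order, so the statement can be destroyed by a twist. The known positive results exclude this by an assumption on $L$:
\begin{enumerate}
\item Grothendieck's arithmetic argument \cite[Appendix]{SerreTate} applies if $X$ and $L$ descend to a henselian field whose residue field is, for instance, finitely generated.
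\item Over $\mathbb{C}$, Borel's theorem \cite[4.5]{Schmid} treats integral polarized variations of Hodge structure.
\item For excellent $R$, the theorem holds for realizations of constructible motives by \cite[Theorem~A]{Preis}.
\item If $L$ is assumed to be quasi-unipotent along the special fibre and along the boundary, then this property passes to the cohomology. Results of this kind are due to Katz \cite{Katz} and Kashiwara \cite{Kashiwara} over $\mathbb{C}$; see Orgogozo \cite{Orgogozo} for \'etale sheaves.
\end{enumerate}
These results leave open whether, on a proper variety, the characters of $I$ are the only obstruction. We show that they are.

\begin{ThmA}[\ref{cor:proper}]
Let $X$ be a connected proper $K$-variety and $L$ any lisse $\Ql$-sheaf on $X$. Then
\[
L\simeq\bigoplus_j\chi_j\otimes L_j,
\]
where the $\chi_j$ are characters of $I$, and inertia acts quasi-unipotently on $H^*(X_{\Kb},L_j)$ and on the stalks of $L_j$ at all closed points. In particular $H^*(X_{\Kb},L)$ is quasi-unipotent in each of the following cases:
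\begin{enumerate}
\item The stalk of $L$ at one closed point is quasi-unipotent.
\item $L$ is indecomposable and its determinant has finite order.
\end{enumerate}
\end{ThmA}

There is no condition on the residue field, on the singularities or the reduction of $X$, or on the wild ramification of $L$. Theorem A is the counterpart, for $\ell$ different from the residue characteristic, of three results on $p$-adic local systems over $p$-adic fields. These are the constancy of generalized Hodge--Tate weights (Shimizu \cite{Shimizu}), the propagation of the de Rham property from one point (Liu--Zhu \cite{LiuZhu}), and the theorem that geometrically irreducible local systems are de Rham up to a twist (Petrov \cite{Petrov}). Our proof does not use their methods.\\

On an open variety the monodromy at infinity is a second obstruction, and there is no third. To a representation of inertia we attach its \textit{exponents}, the eigenvalues of the logarithm of the monodromy. We call a constructible complex \textit{quasi-unipotent} if its exponents vanish at all discretely valued points. We call it \textit{geometrically quasi-unipotent} if they vanish at those points whose valuation is trivial on $K$ (Definition \ref{def:categories}). The second condition does not involve the valuation of $K$.

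\begin{ThmB}[\ref{prop:six}, \ref{cor:equivalence}]
Let $X$ be any $K$-variety. For $M$ in $\T^b_c(X,\Ql)$ the following are equivalent:
\begin{enumerate}
\item $M$ is geometrically quasi-unipotent.
\item The normalized exponents of $M$ at the closed points of $X$ form a finite set.
\item $M$ is a finite sum of objects $\chi\otimes M'$, with $\chi$ a character of $I$ and $M'$ quasi-unipotent.
\end{enumerate}
If $M'$ is quasi-unipotent, then so are $H^*(X_{\Kb},M')$ and $H^*_c(X_{\Kb},M')$.
\end{ThmB}

The main implication is (1) $\Rightarrow$ (3). We prove it in a form which applies to every constructible complex, by working modulo the finite dimensional $\Q$-vector space spanned by the geometric exponents (Theorem \ref{thm:decomposition}).\\

Arbitrary coefficients cannot be avoided in non-abelian cohomology. The group $I$ acts on the set of local systems on $X_{\Kb}$. This is the $\ell$-adic form of the local monodromy of Simpson's non-abelian Gauss--Manin connection \cite{Simpson}. The tangent space at an irreducible local system $\bar L$ is $H^1(X_{\Kb},\iEnd\bar L)$, and a fixed point of $I$ need not be of geometric origin. Nevertheless we have:

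\begin{ThmC}[\ref{thm:nonabelian}]
Let $X$ be proper and geometrically connected, and let $\bar L$ be an irreducible lisse $\Ql$-sheaf on $X_{\Kb}$ whose isomorphism class has finite $I$-orbit. Then the stabilizer of $\bar L$ acts quasi-unipotently on $H^i(X_{\Kb},\iEnd\bar L)$ for all $i$.
\end{ThmC}

For smooth projective varieties in residue characteristic zero we also bound the orders of the roots of unity in Theorem A. The bound depends only on $X$ and the rank, and not on $\ell$ or on the geometrically irreducible sheaf $L$ (Theorem \ref{thm:uniform}). We do not prove such a bound in positive residue characteristic.\\

The core of the proof concerns a semistable curve. The eigenvalues of the monodromy along the components of the special fibre are the vertices of a finite graph. The product formula on each component, applied to the eigensheaves of the nearby cycles, says that these eigenvalues form a harmonic function on the graph. Such a function is locally constant up to torsion.

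In rank one this is the familiar argument with the intersection matrix of the special fibre. The closest earlier result in higher rank that we know is Kashiwara's theorem that quasi-unipotence on a complex manifold can be tested outside codimension two \cite{Kashiwara}. It concerns exceptional divisors rather than whole fibres. Determinants of eigenspaces have also been used to produce quasi-unipotent elements in representations of mapping class groups and of certain graph manifold groups (see \cite{AramayonaSouto}, \cite{Douba}). The stability of our categories under the six functors is a variant of the results in (4) above and is proved by standard methods.

\section*{Leitfaden}

Chapter 1 defines exponents and studies them near a divisor with normal crossings.\\

Chapter 2 treats curves. We construct the graph of eigenvalues and prove the key decomposition (Theorem \ref{thm:curve}). Then we bound the exponents of the cohomology of a curve.\\

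Chapter 3 passes to arbitrary dimension and deduces Theorems A, B and C. It ends with the uniform bound in residue characteristic zero.\\

Appendix A contains the fact about finite graphs which is needed in Chapter 2.

\section*{Notations and conventions}

We keep $R$, $K$, $I$ and $\ell$ as above, with $\Kb$ an algebraic closure. We fix a uniformizer $\pi$ and write $p$ for the exponential characteristic of the residue field. We set $\Lambda=\Ql$. The $\ell$-adic logarithm $\log\colon\overline{\Z}_\ell^\times\to\Lambda$ is surjective, and its kernel is the group of roots of unity.\\

A \textit{$K$-variety} is a separated $K$-scheme of finite type. We write $\T(X)=\T^b_c(X,\Lambda)$. Functors between these categories are derived.\\

Let $\Zp$ be the prime-to-$p$ completion of $\Z$. We fix a compatible system of primitive roots of unity in $R$ of all orders prime to $p$. Over every $R$-scheme this identifies $\Zp(1)$ with $\Zp$ and $\Z_\ell(1)$ with $\Z_\ell$, so we omit Tate twists.\\

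A lisse sheaf has \textit{prime-to-$p$} (resp.\ \textit{pro-$\ell$}) \textit{monodromy} if on each connected component the image of the fundamental group has order prime to $p$ (resp.\ is a pro-$\ell$ group). Every lisse sheaf acquires pro-$\ell$ monodromy on a finite \'etale cover: it suffices to trivialize a lattice modulo $\ell$.

\chapter{Exponents of $\ell$-adic sheaves}

We first define the categories in which our results are formulated. We then use alterations to control exponents at the boundary of a variety.

\section{Exponents}

\begin{para}
A \textit{test field} is the fraction field $F$ of a strictly henselian discrete valuation ring $\cO_F$ which contains $R$. Let $v_F$ be its normalized valuation and put $e_F=v_F(\pi)\geq0$. We call $F$ \textit{horizontal} if $e_F=0$, that is, if $K\subset\cO_F$. A finite extension of a test field is again a test field.

The action of the absolute Galois group $G_F$ on the roots of a uniformizer defines surjections $t'_F\colon G_F\to\Zp$ and $t_F\colon G_F\to\Z_\ell$. The kernel of $t_F$ has order prime to $\ell$.
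\end{para}

\begin{para}\label{par:exponents}
Let $\rho\colon G_F\to\GL(V)$ be a continuous representation on a finite dimensional $\Lambda$-vector space. A small open subgroup has pro-$\ell$ image, so it acts through $t_F$. Hence there is a unique $N\in\End(V)$ with
\[
\rho(g)=\exp(t_F(g)N)
\]
for all $g$ in some open subgroup. By uniqueness $N$ commutes with $G_F$. The eigenvalues of $N$ are the \textit{exponents} of $V$. They all vanish if and only if $V$ is quasi-unipotent.

Suppose that $\cO_F\subset\cO_{F'}$ and that a uniformizer of $F$ has valuation $m\geq0$ in $F'$. Then $t_F=m\,t_{F'}$ on $G_{F'}$, so restriction to $G_{F'}$ multiplies $N$ by $m$. If $F/K$ is finite, the operator $N/e_F$ is therefore unchanged by finite extensions of $F$. Its eigenvalues are the \textit{normalized exponents}.

For each $a\in\Lambda$ we choose a principal unit $u$ with $\log u=a$. Then $\chi_a=u^{t_K}$ is a character of $I$ with exponent $a$.
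\end{para}

\begin{definition}\label{def:categories}
Let $X$ be a $K$-variety, $M$ in $\T(X)$, $F$ a test field and $x\in X(F)$. The \textit{exponents of $M$ at $x$} are those of the representations $H^i(x^*M)$, $i\in\Z$. For a $\Q$-subspace $A\subset\Lambda$ and $a\in\Lambda/A$ we define two full subcategories of $\T(X)$:
\begin{enumerate}
\item $\T_A(X)$ consists of those $M$ whose exponents at $x\in X(F)$ lie in $A$, for all horizontal $F$ and all $x$.
\item $\T_{A,a}(X)$ consists of those $M$ whose exponents at $x\in X(F)$ lie in $e_Fa+A$, for all $F$ and all $x$.
\end{enumerate}
Objects of $\T_0(X)$ are called \textit{geometrically quasi-unipotent}, and objects of $\T_{0,0}(X)$ are called \textit{quasi-unipotent}.
\end{definition}

\begin{remark}\label{rem:formal}
The following properties are immediate.
\begin{enumerate}
\item $\T_{A,a}(X)\subset\T_A(X)$ are thick triangulated subcategories. They are stable under pullback, extension by zero and passage to cohomology sheaves. Moreover $\T_{A,a}\otimes\T_{A,b}\subset\T_{A,a+b}$, and $\T_{A,a}=\chi_a\otimes\T_{A,0}$.
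\item A representation of $I$ lies in $\T_{A,a}(\Spec K)$ if and only if its exponents lie in $a+A$.
\item Any test field $F$ can take the place of $K$. Base change maps $\T_A(X)$ to $\T_A(X_F)$ and $\T_{A,a}(X)$ to $\T_{A,e_Fa}(X_F)$.
\item A lisse sheaf on a proper variety lies in $\T_0(X)$, because a horizontal point extends to $\Spec\cO_F$.
\end{enumerate}
\end{remark}

\section{Normal crossings}

\begin{para}\label{par:local}
Let $\cO$ be a strictly henselian regular local ring which is flat over $R$. Let $(u_j)_{j\in J}$ be part of a regular system of parameters and $U=\Spec\cO[1/\prod u_j]$. Let $L$ be a lisse sheaf on $U$ with prime-to-$p$ monodromy and with stalk $V$. We use the following standard facts.
\begin{enumerate}
\item By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the roots of the $u_j$ identify the maximal prime-to-$p$ quotient of $\pi_1(U)$ with $(\Zp)^J$. The generators give commuting automorphisms $T_j$ of $L$. The operator $T_j$ depends only on the divisor $u_j=0$, and it is compatible with generization along this divisor.
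\item By absolute purity \cite{Fujiwara}, the tower of these Kummer covers has no $\ell$-torsion cohomology in positive degrees. Hence
\[
H^q(U,L)=H^q((\Zp)^J,V).
\]
This is the cohomology of the Koszul complex of the $T_j-1$. It vanishes if some $T_j-1$ is invertible.
\item Let $F$ be a test field and $\cO\to\cO_F$ a map of $R$-algebras with $m_j=v_F(u_j)<\infty$. Then $g\in G_F$ acts on $V$ by $\prod_jT_j^{m_jt'_F(g)}$. So the exponents at this point are the numbers $\sum_jm_j\log\alpha_j$, where $(\alpha_j)$ runs through the simultaneous eigenvalues of $(T_j)$.
\end{enumerate}
In particular, the logarithms of the eigenvalues of $T_j$ are the exponents at the test field given by the strict henselization at the prime $(u_j)$.
\end{para}

\begin{lem}\label{lem:alteration}
Let $M$ be a constructible sheaf on a $K$-variety $X$ and $Z\subset X$ an integral closed subscheme. There are a dense open subset $Z^\circ\subset Z$, a finite extension $K'/K$, a smooth projective $K'$-variety $\bar U$, open subsets $U\subset U'\subset\bar U$ and an alteration $g\colon U'\to Z$ such that:
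\begin{enumerate}
\item $U=g^{-1}(Z^\circ)$, and $\bar U\smallsetminus U$ is a divisor with strict normal crossings relative to $K'$.
\item The pullback of $M$ to $U$ is lisse with pro-$\ell$ monodromy.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $Z^\circ$ normal and such that $M$ is lisse on it. Choose a connected finite \'etale cover of $Z^\circ$ on which the monodromy is pro-$\ell$, and normalize $Z$ in this cover. Apply de Jong's theorem \cite[4.1]{deJong} over $\Kb$ to an irreducible component of the result. The outcome descends to a finite extension of $K$.
\end{proof}

\begin{lem}\label{lem:model}
Let $W$ be a smooth $K$-variety, $z\in W(K)$, and $u_1,\dots,u_d$ a regular system of parameters at $z$. There are an integer $n$ and a smooth $R$-scheme $\cW$ such that:
\begin{enumerate}
\item $\cW_K$ is an open neighbourhood of $z$ in $W$.
\item The functions $u_j'=u_j/\pi^n$ define an \'etale map $\cW\to\A^d_R$.
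\item $z$ extends to a section of $\cW$ above the origin.
\end{enumerate}
\end{lem}

\begin{proof}
By the local structure of \'etale maps, a neighbourhood of $z$ has the form $\{f(u,w)=0,\ h(u,w)\neq0\}\subset\A^{d+1}_K$, where $z$ is the origin, $h(0)=1$ and $\partial_wf(0)\neq0$. After a linear change of $w$ we may assume that $f-w$ has only terms of degree at least two. Substitute $u=\pi^nu'$ and $w=\pi^nw'$. For large $n$ we have
\[
f':=\pi^{-n}f\in w'+\pi R[u',w'],\qquad h\in1+\pi R[u',w'].
\]
Let $\cW$ be the open subset of $\{f'=0\}$ on which $h$ and $\partial_{w'}f'$ are invertible.
\end{proof}

\begin{prop}\label{prop:span}
Let $M$ be in $\T(X)$.
\begin{enumerate}
\item There is a finite dimensional $\Q$-subspace $A\subset\Lambda$ with $M\in\T_A(X)$.
\item Let $A\subset\Lambda$ be any $\Q$-subspace. If the normalized exponents of $M$ at closed points have finite image in $\Lambda/A$, then $M\in\T_A(X)$.
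\end{enumerate}
\end{prop}

\begin{proof}
A point with values in a test field lifts along a surjection of varieties after a finite extension, and this multiplies its exponents by a positive integer. By Lemma \ref{lem:alteration} and noetherian induction we may thus assume that $M$ is a lisse sheaf with pro-$\ell$ monodromy on $U\subset\bar U$. Let $A(M)$ be the $\Q$-span of the logarithms of the eigenvalues of the monodromy along the components of $\bar U\smallsetminus U$. A horizontal point of $U$ extends to a map $\Spec\cO_F\to\bar U$. By \ref{par:local}(3) its exponents lie in $A(M)$. This proves (1).

For (2) we show that $A(M)\subset A$. Fix a boundary component. After a finite extension of $K$ it has a rational point $z$ which lies on no other component. Apply Lemma \ref{lem:model} to a neighbourhood of $z$ in which the boundary is given by $u_1=0$. At the closed point of the section we obtain operators $T_0$ and $T_1$, belonging to $\pi$ and $u_1'$. By Hensel's lemma, for every $m\geq1$ there is a section through the same closed point with $u_1'=\pi^m$. The exponents at this $K$-point of $U$ are the numbers $\log\alpha_0+m\log\alpha_1$. They have finite image in $\Lambda/A$ only if every $\log\alpha_1$ lies in $A$.
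\end{proof}

\begin{prop}\label{prop:jstar}
Let $W$ be smooth over a finite extension $K'$ of $K$, and let $j\colon U\to W$ be the complement of a divisor with strict normal crossings relative to $K'$. If $L\in\T_{A,a}(U)$ is a lisse sheaf with pro-$\ell$ monodromy, then $j_*L\in\T_{A,a}(W)$.
\end{prop}

\begin{proof}
The functor $j_*$ commutes with extension of the ground field \cite[Th.~finitude, 1.9]{SGA45}. By Remark \ref{rem:formal}(3) it therefore suffices to treat the case $K'=K$ and to show that the exponents at $z\in W(K)$ lie in $a+A$.

Let the divisor be $u_1\cdots u_s=0$ near $z$. Choose $\cW$ as in Lemma \ref{lem:model}, and let $\cO$ be its henselization at the closed point of the section. The parameters $\pi,u_1',\dots,u_s'$ give commuting operators $T_0,T_1,\dots,T_s$ on a stalk $V$ of $L$. Since the section lifts to $\Spec\cO$, the henselization of $W$ at $z$ maps to $\Spec\cO$. By \ref{par:local}(2) the geometric stalk of $R^qj_*L$ at $z$ is the Koszul cohomology of $T_1-1,\dots,T_s-1$ on $V$. The operators $T_1,\dots,T_s$ act trivially on it, so $\sigma\in I$ acts by $T_0^{t'_K(\sigma)}$.

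Hence the exponents at $z$ are logarithms of eigenvalues of $T_0$. These are exponents of $L$ at the test field attached to the prime $(\pi)\subset\cO$, which has $e_F=1$. So they lie in $a+A$.
\end{proof}

\chapter{Nearby cycles on semistable curves}

In this chapter we prove the decomposition for local systems on a curve. The eigenvalues along different components of the special fibre are compared through the nodes, using the properness of the components.

\section{The graph of eigenvalues}

\begin{para}\label{par:goodmodel}
Let $C$ be a smooth geometrically connected curve over $K$. A \textit{good model} of $C$ is a pair $(\cC,H)$ with the following properties. The scheme $\cC$ is regular, projective and flat over $R$. Its special fibre $\cC_s$ is a reduced nodal curve with smooth components $Z_i$. The divisor $H$ is a finite disjoint union of sections, and $C=\cC_K\smallsetminus H$. Sections of $\cC$ lie in the smooth locus, so $\cC_s+H$ has strict normal crossings.

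A good model exists after a finite extension of $K$. Indeed, make the points at infinity rational, apply the semistable reduction theorem \cite{DeligneMumford}, and blow up to resolve the nodes and to separate the sections.

In this section we fix a good model and a lisse sheaf $L$ of rank $r$ on $C$ with prime-to-$p$ monodromy. By \ref{par:local} we have an operator $T_i$ near each point of $Z_i$ and an operator $T_h$ near each $h\in H\cap\cC_s$. The characteristic polynomial of $T_i$ is constant along $Z_i$. Let $B\subset\Lambda^\times$ be the subgroup generated by the eigenvalues of all the $T_h$.
\end{para}

\begin{definition}
The \textit{graph of eigenvalues} $\Gamma(L)$ has as vertices the pairs $(i,\alpha)$, where $\alpha$ is an eigenvalue of $T_i$. For every node $y\in Z_i\cap Z_j$ we list the $r$ pairs $(\alpha,\beta)$ of simultaneous eigenvalues of $(T_i,T_j)$ at $y$, with multiplicities. Each entry of the list gives one edge between $(i,\alpha)$ and $(j,\beta)$.
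\end{definition}

If $\cC_s$ has $\delta$ nodes, then $\Gamma(L)$ has $r\delta$ edges.

\begin{lem}\label{lem:harmonic}
For every vertex $(i,\alpha)$ we have
\[
\prod\beta/\alpha\in B,
\]
where the product runs over the edges at $(i,\alpha)$ and $(j,\beta)$ denotes the other end of the edge.
\end{lem}

\begin{proof}
Let $R'$ be obtained from $R$ by adjoining the roots of $\pi$ of all orders prime to $p$. Let $\cC^\circ$ be the complement in $\cC$ of $H$ and of the nodes, and put $Z_i^\circ=Z_i\cap\cC^\circ$. By \ref{par:local}(1) the pullback of $L$ extends to a lisse sheaf on $\cC^\circ\otimes_RR'$. Its restriction $\Psi_i$ to $Z_i^\circ$ is the sheaf of tame nearby cycles. It has prime-to-$p$ monodromy, and the generator of $\Aut(R'/R)=\Zp$ acts on it by $T_i$. Thus the generalized eigenspace $\Psi_{i,\alpha}$ is a lisse direct summand of $\Psi_i$.

We compute the local monodromy of $\Psi_i$ at the points of $Z_i\smallsetminus Z_i^\circ$. At a node $y\in Z_i\cap Z_j$ choose local equations with $u_iu_j=\pi$. Then $u_j$ is a parameter on $Z_i$. The generator of the inertia group of $Z_i$ at $y$ fixes $\pi^{1/n}$ and multiplies $u_j^{1/n}$ by the chosen root of unity $\zeta_n$. It therefore multiplies $u_i^{1/n}$ by $\zeta_n^{-1}$, and it acts on $\Psi_i$ by $T_jT_i^{-1}$. In the same way the local monodromy at $h\in H\cap Z_i$ is $T_h$.

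For a rank one sheaf with prime-to-$p$ monodromy on a smooth curve over a separably closed field, the product of the local monodromies at infinity is $1$ (see \cite[XIII, 2.12]{SGA1}). For $\det\Psi_{i,\alpha}$ this reads
\[
\prod_y\det(T_jT_i^{-1}\mid\Psi_{i,\alpha})\cdot\prod_h\det(T_h\mid\Psi_{i,\alpha})=1.
\]
The first factor is the product in the statement. The second factor lies in $B$.
\end{proof}

\begin{lem}\label{lem:idempotent}
There is a decomposition $L=\bigoplus_\Delta L_\Delta$ into nonzero lisse sheaves, indexed by the connected components $\Delta$ of $\Gamma(L)$. The eigenvalues of $T_i$ on $L_\Delta$ are those $\alpha$ for which $(i,\alpha)\in\Delta$.
\end{lem}

\begin{proof}
Let $k\colon C\to\cC$ be the inclusion and $\mathcal{E}=R^0k_*\iEnd L$. By \ref{par:local}(1), $T_i$ is a section of $\mathcal{E}|_{Z_i}$. The projector $\varepsilon_{i,\alpha}$ onto a generalized eigenspace is a polynomial in $T_i$, hence also a section of $\mathcal{E}|_{Z_i}$. Put
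\[
\varepsilon_{i,\Delta}=\sum_{(i,\alpha)\in\Delta}\varepsilon_{i,\alpha}.
\]
At a node $y\in Z_i\cap Z_j$ the product $\varepsilon_{i,\alpha}\varepsilon_{j,\beta}$ vanishes unless $(i,\alpha)$ and $(j,\beta)$ are joined by an edge. Hence $\varepsilon_{i,\Delta}=\varepsilon_{i,\Delta}\varepsilon_{j,\Delta}=\varepsilon_{j,\Delta}$ at $y$. So the $\varepsilon_{i,\Delta}$ glue to a section $\varepsilon_\Delta$ of $\mathcal{E}|_{\cC_s}$. These sections are nonzero orthogonal idempotents with sum $1$. By proper base change the ring homomorphism
\[
\End(L)=H^0(\cC,\mathcal{E})\longrightarrow H^0(\cC_s,\mathcal{E}|_{\cC_s})
\]
is bijective. Let $L_\Delta$ be the image of the endomorphism corresponding to $\varepsilon_\Delta$.
\end{proof}

\begin{thm}\label{thm:curve}
Let $\Delta$ be a connected component of $\Gamma(L)$ and $\kappa\geq1$ its number of spanning trees.
\begin{enumerate}
\item For any two vertices $(i,\alpha)$ and $(j,\beta)$ of $\Delta$ we have $(\alpha/\beta)^\kappa\in B$.
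\item If $L\in\T_A(C)$, then $L_\Delta\in\T_{A,a}(C)$ for some $a\in\Lambda/A$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:harmonic} the function $(i,\alpha)\mapsto\alpha$ with values in $\Lambda^\times/B$ is harmonic. Thus (1) follows from Lemma \ref{lem:graph}.

In (2) we have $\log B\subset A$, because the generic points of $H$ define horizontal test fields. As $A$ is a $\Q$-subspace, (1) shows that the class $a$ of $\log\alpha$ in $\Lambda/A$ is the same for all vertices of $\Delta$.

Let $F$ be a test field and $x\in C(F)$. Then $x$ extends to a map $\Spec\cO_F\to\cC$. Since $\cO_F$ is strictly henselian, this map lifts to the strict henselization of $\cC$ at a closed point $y$. By \ref{par:local}(3) the exponents of $L_\Delta$ at $x$ have the form $\sum m_j\log\alpha_j$, summed over the branches of $\cC_s+H$ at $y$. A branch of $H$ contributes an element of $A$. For the branches of $\cC_s$ we have $\log\alpha_j\in a+A$, and their $m_j$ add up to $v_F(\pi)=e_F$ because $\cC_s$ is reduced. So the exponents lie in $e_Fa+A$.
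\end{proof}

\section{The exponents of the cohomology}

\begin{lem}\label{lem:eigenvalue}
Let $\cX$ be regular, proper and flat over $R$, with special fibre $\sum m_iZ_i$. Let $k\colon U\to\cX$ be the complement of a divisor with strict normal crossings which contains the special fibre. Let $L$ be lisse on $U$ with prime-to-$p$ monodromy. Suppose that $H^q(U_{\Kb},L)$ contains a line on which $I$ acts by a character $\chi=\lambda^{t'_K}$. Then for some $i$ the number $\lambda^{m_i}$ is an eigenvalue of the monodromy $T_i$ of $L$ along $Z_i$.
\end{lem}

\begin{proof}
The monodromy of $L'=\chi^{-1}\otimes L$ along $Z_i$ is $\lambda^{-m_i}T_i$. Assume that none of these operators has the eigenvalue $1$. By \ref{par:local}(2), $k_*L'$ vanishes on the special fibre. By proper base change $H^*(U,L')=0$. But $I$ has $\ell$-cohomological dimension one, so $H^q(U,L')$ surjects onto $H^q(U_{\Kb},L')^I$, which is nonzero.
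\end{proof}

\begin{prop}\label{prop:line}
For $M$ in $\T_{A,a}(\A^1_K)$ the exponents of $H^*_c(\A^1_{\Kb},M)$ lie in $a+A$.
\end{prop}

\begin{proof}
We may replace $K$ by a finite extension, since this multiplies $a$ and the exponents by the same positive integer. The claim is clear for sheaves with finite support. So it suffices to treat $H^*_c(C_{\Kb},L)$ for a lisse sheaf $L\in\T_{A,a}(C)$ on a smooth geometrically connected curve. The dual of $L$ lies in $\T_{A,-a}(C)$, so by Poincar\'e duality we may consider $H^*(C_{\Kb},L)$ instead. This group injects into the cohomology of a finite \'etale cover. Hence we may assume that $L$ has pro-$\ell$ monodromy.

After enlarging $K$, the whole group $I$ acts on $H^*(C_{\Kb},L)$ by $\exp(t_KN)$, and $C$ has a good model. An eigenvector of $N$ spans a line as in Lemma \ref{lem:eigenvalue}, and all $m_i$ are $1$. So every exponent is the logarithm of an eigenvalue of some $T_i$. It is thus an exponent of $L$ at a test field with $e_F=1$, and it lies in $a+A$.
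\end{proof}

\chapter{Local monodromy with arbitrary coefficients}

We now pass from curves to arbitrary varieties. First we show that the categories $\T_{A,a}(X)$ for different $a$ are orthogonal, and then that together they exhaust $\T_A(X)$. The theorems of the introduction follow.

\section{The six functors}

\begin{prop}\label{prop:six}
Let $f\colon X\to Y$ be a morphism of $K$-varieties.
\begin{enumerate}
\item The functors $f^*$, $f_!$, $f_*$ and $f^!$ preserve $\T_{A,a}$.
\item Verdier duality $\Dual$ maps $\T_{A,a}(X)$ to $\T_{A,-a}(X)$.
\item If $M\in\T_{A,a}(X)$ and $M'\in\T_{A,b}(X)$, then $\iHom(M,M')\in\T_{A,b-a}(X)$.
\end{enumerate}
In particular, for $M\in\T_{A,a}(X)$ the exponents of $H^*(X_{\Kb},M)$ and $H^*_c(X_{\Kb},M)$ lie in $a+A$.
\end{prop}

\begin{proof}
We begin with $f_!$. After stratifying $X$ and $Y$, the map $f$ is a composition of immersions and of projections $\A^1_W\to W$. Immersions are covered by Remark \ref{rem:formal}(1). For a projection use proper base change, Remark \ref{rem:formal}(3), and Proposition \ref{prop:line} over the test field in question.

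We prove (2) by induction on the dimension $d$ of the support. Let $M\in\T_{A,a}(X)$ be a sheaf. By induction it suffices to treat, for each $d$-dimensional component $Z$ of the support, the extension by zero of $M|_{Z'}$ for one sufficiently small dense open subset $Z'\subset Z$. Apply Lemma \ref{lem:alteration}. Let $j\colon U\to U'$ be the inclusion, $L$ the pullback of $M$ to $U$, and $P=g_!j_!L$, regarded as an object of $\T_{A,a}(X)$. As $g$ is proper and $U$ is smooth over $K'$, we have
\[
\Dual P\simeq g_!j_*L^\vee[2d].
\]
This lies in $\T_{A,-a}(X)$ by Proposition \ref{prop:jstar} and the first paragraph.

Now choose $Z'\subset Z^\circ$ such that $g$ is finite and flat over $Z'$. The trace map shows that $M|_{Z'}$ is a direct summand of $P|_{Z'}$. The extension by zero of $P|_{Z'}$ differs from $P$ by an object of $\T_{A,a}(X)$ whose support has dimension less than $d$. So its dual lies in $\T_{A,-a}(X)$, and the same holds for its summands.

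The remaining claims follow from the formulas $f_*=\Dual f_!\Dual$, $f^!=\Dual f^*\Dual$ and $\iHom(M,M')=\Dual(M\otimes\Dual M')$.
\end{proof}

\begin{cor}\label{cor:orthogonal}
Let $a\neq b$ in $\Lambda/A$. Then $\Hom(M,M')=0$ for all $M\in\T_{A,a}(X)$ and $M'\in\T_{A,b}(X)$.
\end{cor}

\begin{proof}
Let $V=H^q(X_{\Kb},\iHom(M,M'))$. Its exponents lie in $b-a+A$, so none of them is zero. Let $P$ be the kernel of $t_K$. Then the generator of $I/P=\Z_\ell$ does not have the eigenvalue $1$ on $V^P$. Hence $H^*(I,V)=H^*(\Z_\ell,V^P)=0$. We conclude by the Hochschild--Serre spectral sequence.
\end{proof}

\section{Decomposition by exponents}

\begin{lem}\label{lem:sections}
Let $E$ be a lisse sheaf on a $\Kb$-variety $Y$, and let $s_y\in E_y$ be given for all $y\in Y(\Kb)$. Suppose that for every smooth connected curve $C$ and every map $\varphi\colon C\to Y$, the elements $s_{\varphi(c)}$ are the values of a section of $\varphi^*E$. Then the $s_y$ are the values of a section of $E$.
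\end{lem}

\begin{proof}
We may assume that $Y$ is connected. Any two closed points of an irreducible variety lie on the image of a smooth connected curve \cite[\S6]{Mumford}. So any two closed points of a connected variety are joined by a chain of such curves. Choose a lattice in $E$, over a finite extension of $\Z_\ell$, which contains one of the $s_y$. Then it contains all of them.

The reduction of the lattice modulo $\ell^n$ is represented by a finite \'etale scheme $Y_n\to Y$. Let $S\subset Y_n(\Kb)$ be the set of reductions of the $s_y$. Suppose that a smooth connected curve $C\to Y_n$ meets $S$. By assumption the composite $C\to Y$ has a lift to $Y_n$ with values in $S$. The two lifts agree at one point, hence everywhere. So $S$ is the set of closed points of a union of connected components of $Y_n$. This union is finite \'etale of degree one over $Y$, that is, a section. These sections are compatible as $n$ varies.
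\end{proof}

\begin{prop}\label{prop:lisse}
Every lisse sheaf $L\in\T_A(X)$ is a finite direct sum of lisse sheaves $L_a\in\T_{A,a}(X)$.
\end{prop}

\begin{proof}
For $x\in X(\Kb)$ choose a finite extension $F/K$ over which $x$ is defined. Let $N_x\in\End(L_x)$ be the operator $N/e_F$ of \ref{par:exponents}. For $a\in\Lambda/A$ let $\varepsilon_a(x)$ be the projector onto the sum of the generalized eigenspaces of $N_x$ with eigenvalues in $a+A$. These projectors are compatible with pullback and with the action of $I$.

We claim that the $\varepsilon_a(x)$ are the values of an endomorphism of $L$. By the compatibilities just noted, an endomorphism with these values on a finite \'etale cover of $X$, or on $X_{\Kb}$, descends to $X$. So we may assume that $L$ has pro-$\ell$ monodromy, and by Lemma \ref{lem:sections} it suffices to check the claim on a smooth connected curve $C\to X_{\Kb}$. There is a finite extension $K'/K$ over which $C$ and this map are defined and $C$ has a good model. By Theorem \ref{thm:curve}, applied over $K'$, the pullback of $L$ is a direct sum of sheaves $L_\Delta\in\T_{A,b(\Delta)}(C)$. The projector onto the sum of the $L_\Delta$ with $b(\Delta)=e_{K'}a$ has the required values. This proves the claim.

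We obtain $L=\bigoplus_aL_a$, where $L_a$ is lisse and its normalized exponents at closed points lie in $a+A$. Only finitely many $L_a$ are nonzero. It remains to consider the exponents of $L_a$ at $x\in X(F)$ for an arbitrary test field $F$. If $e_F=0$, they lie in $A$ by assumption. If $e_F>0$, we apply the decomposition just obtained to the pullback of $L_a$ to $X_F$, with $F$ in place of $K$. Every connected component of $X_F$ contains a closed point above a closed point of $X$. At such a point the exponents, normalized with respect to $F$, lie in $e_Fa+A$. So all other summands vanish, and the exponents at $x$ lie in $e_Fa+A$.
\end{proof}

\begin{thm}\label{thm:decomposition}
For every $K$-variety $X$ and every $\Q$-subspace $A\subset\Lambda$ we have an orthogonal decomposition
\[
\T_A(X)=\bigoplus_{a\in\Lambda/A}\T_{A,a}(X).
\]
Every object of $\T(X)$ lies in $\T_A(X)$ for some finite dimensional $A$.
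\end{thm}

\begin{proof}
By Corollary \ref{cor:orthogonal}, the finite direct sums of objects of the $\T_{A,a}(X)$ form a triangulated subcategory of $\T_A(X)$. By Proposition \ref{prop:lisse} it contains the extension by zero of every lisse sheaf in $\T_A(Z)$, for $Z\subset X$ locally closed. These objects generate $\T_A(X)$. The last sentence is Proposition \ref{prop:span}(1).
\end{proof}

\begin{cor}\label{cor:equivalence}
The three conditions of Theorem B are equivalent. Moreover, a complex whose stalks at all closed points are quasi-unipotent lies in $\T_{0,0}(X)$.
\end{cor}

\begin{proof}
The implication (1) $\Rightarrow$ (3) is Theorem \ref{thm:decomposition} for $A=0$. The implication (3) $\Rightarrow$ (2) is clear, and (2) $\Rightarrow$ (1) is Proposition \ref{prop:span}(2). A complex as in the last sentence satisfies (2). Its components in $\T_{0,a}(X)$ for $a\neq0$ have zero stalks at all closed points, so they vanish.
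\end{proof}

\begin{cor}\label{cor:proper}
Let $L$ be a lisse sheaf on a connected proper $K$-variety. Then $L\simeq\bigoplus_a\chi_a\otimes L'_a$, where the $L'_a$ are lisse and quasi-unipotent. The sheaf $L$ is itself quasi-unipotent if its stalk at one closed point is, or if it is indecomposable with determinant of finite order.
\end{cor}

\begin{proof}
The first claim follows from Remark \ref{rem:formal}(4) and Proposition \ref{prop:lisse}. If one stalk is quasi-unipotent, then $L'_a$ has rank zero for $a\neq0$. If $L$ is indecomposable of rank $r$, then it lies in a single $\T_{0,a}(X)$, and its determinant lies in $\T_{0,ra}(X)$. If the determinant has finite order, then $ra=0$.
\end{proof}

Together with Proposition \ref{prop:six} this proves Theorems A and B.

\begin{example}
Theorem A fails for open varieties. Choose a principal unit $u$ with $a=\log u\neq0$. Let $L$ be the Kummer sheaf of rank one on $\G_{m,K}$ which is defined by the $\ell$-power roots of the coordinate and has monodromy $u$ at the origin. Its exponent at the point $\pi^m$ is $ma$. For $X=\G_{m,K}\smallsetminus\{1,\pi\}$ the stalks at $1$ and $\pi$ inject into $H^1_c(X_{\Kb},L)$. So no twist of this group is quasi-unipotent, although $L$ is geometrically irreducible. In accordance with Theorem \ref{thm:decomposition}, all exponents agree modulo $A=\Q a$.
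\end{example}

\begin{remark}
Arbitrary and motivic coefficients can be combined. Assume that $R$ is excellent. Let $f\colon Y\to X$ be a morphism to a connected proper variety, $L$ an indecomposable lisse sheaf on $X$ with determinant of finite order, and $M$ the $\ell$-adic realization of a constructible rational \'etale motive on $Y$. By \cite[Theorem~A]{Preis}, applied to closed points, the stalks of $M$ are quasi-unipotent. Corollaries \ref{cor:equivalence} and \ref{cor:proper} show that $f^*L\otimes M$ is quasi-unipotent. Hence so is its cohomology, with or without supports.
\end{remark}

\section{Application: Non-abelian cohomology}

\begin{para}
Let $X$ be a geometrically connected $K$-variety and $\bar L$ an irreducible lisse sheaf on $X_{\Kb}$. Its isomorphism class is determined by its character, so its stabilizer $I_{\bar L}\subset I$ is closed. It is open if the orbit is finite. For $\sigma\in I_{\bar L}$ an isomorphism $\sigma^*\bar L\simeq\bar L$ is unique up to a scalar. Therefore $I_{\bar L}$ acts canonically on the groups $H^i(X_{\Kb},\iEnd\bar L)$. For $i=1$ this is the action on the first order deformations of $\bar L$.
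\end{para}

\begin{thm}\label{thm:nonabelian}
If $X$ is proper and $\bar L$ has finite $I$-orbit, then an open subgroup of $I_{\bar L}$ acts unipotently on $H^*(X_{\Kb},\iEnd\bar L)$.
\end{thm}

\begin{proof}
After a finite extension of $K$ we may assume that $I_{\bar L}=I$ and that $X$ has a rational point. Then $\pi_1(X)=\Pi\rtimes I$ with $\Pi=\pi_1(X_{\Kb})$. Let $\rho\colon\Pi\to\GL_r(E)$ represent $\bar L$, with $E/\Q_\ell$ finite. By Burnside's theorem $\rho(\Pi)$ spans the matrix algebra $M_r(E)$. For $\sigma\in I$ there is thus a unique algebra automorphism $\theta_\sigma$ of $M_r(E)$ with
\[
\theta_\sigma(\rho(\gamma))=\rho(\sigma\gamma\sigma^{-1})\qquad(\gamma\in\Pi).
\]
The homomorphism $\theta\colon I\to\PGL_r(E)$ is continuous, as one sees on a basis of $M_r(E)$ contained in $\rho(\Pi)$. The map $\SL_r(E)\to\PGL_r(E)$ restricts to an isomorphism between suitable open subgroups. So after enlarging $K$ again, $\theta$ lifts continuously to $\SL_r(E)$. Together with $\rho$ this lift defines a lisse sheaf $L$ on $X$ whose pullback is $\bar L$.

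The sheaf $L$ is indecomposable, so $L\in\T_{0,a}(X)$ for some $a$ by Corollary \ref{cor:proper}. Hence $\iEnd L\in\T_{0,0}(X)$, and Proposition \ref{prop:six} applies.
\end{proof}

\section{A uniform bound in residue characteristic zero}

\begin{thm}\label{thm:uniform}
Assume that the residue field of $R$ has characteristic zero. Let $X$ be smooth, projective and geometrically connected, and let $r\geq1$. There is an integer $n\geq1$ with the following property. For every prime $\ell$, every geometrically irreducible lisse $\Ql$-sheaf $L$ of rank $r$ on $X$ and every $\sigma\in I$, the operator $\sigma^n$ has at most one eigenvalue on $\bigoplus_qH^q(X_{\Kb},L)$.
\end{thm}

\begin{proof}
Here $p=1$, so every lisse sheaf has prime-to-$p$ monodromy. We have $I=\widehat{\Z}$, and it suffices to treat the generator $\sigma$. We may assume that $\dim X\geq1$.

We first make some choices which do not depend on $\ell$ and $L$. By resolution of singularities \cite{Hironaka}, $X$ has a regular projective model $\cX$ whose special fibre $\sum m_iZ_i$ is supported on a divisor with strict normal crossings. For each $i$ choose a closed point of $Z_i$ which lies on no other component, and a regular one-dimensional subscheme of $\cX$ transversal to $Z_i$ at this point. Its generic point is a closed point $x_i\in X$ of degree $m_i$.

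By the theorems of Bertini and Lefschetz there is a smooth connected projective curve $C\subset X_{\Kb}$ which contains a point above each $x_i$ and for which $\pi_1(C)\to\pi_1(X_{\Kb})$ is surjective. Choose an extension $K'/K$ of finite degree $d$ over which $C$ and these points are defined and $C$ has a good model. Then every $m_i$ divides $d$. Let $\delta$ be the number of nodes of the good model, and put
\[
k=(2^{r\delta})!,\qquad n=kd.
\]

Now let $L$ be given. Its restriction to $C$ is geometrically irreducible, so its graph of eigenvalues is connected by Lemma \ref{lem:idempotent}. This graph has $r\delta$ edges, hence at most $2^{r\delta}$ spanning trees. Since $C$ is proper, $B=1$. By Theorem \ref{thm:curve}(1) all eigenvalues occurring in the graph have the same $k$-th power $c$.

A $K'$-point of $C$ specializes to a smooth point of the special fibre. By \ref{par:local}(3), $\sigma^d$ acts on the stalk at such a point as the monodromy along one component. So $c$ is the only eigenvalue of $\sigma^n$ on the stalk at $x_i$. Again by \ref{par:local}(3), $\sigma^{m_i}$ acts on this stalk as the monodromy $T_i$ along $Z_i\subset\cX$. Thus $\alpha^{n/m_i}=c$ for every eigenvalue $\alpha$ of $T_i$.

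Finally let $\lambda$ be an eigenvalue of $\sigma$ on $H^q(X_{\Kb},L)$. By Lemma \ref{lem:eigenvalue}, $\lambda^{m_i}$ is an eigenvalue of $T_i$ for some $i$. Hence $\lambda^n=c$.
\end{proof}

\appendix

\chapter{Harmonic functions on finite graphs}

Let $\Gamma$ be a finite connected graph, possibly with multiple edges, and let $G$ be an abelian group. A function $f$ from the vertices of $\Gamma$ to $G$ is \textit{harmonic} if $\sum(f(w)-f(v))=0$ for every vertex $v$. Here the sum runs over the edges at $v$, and $w$ is the other end of the edge. The following fact is classical.

\begin{applem}\label{lem:graph}
Let $\kappa\geq1$ be the number of spanning trees of $\Gamma$. If $f$ is harmonic, then $\kappa\cdot(f(v)-f(w))=0$ for all vertices $v$ and $w$.
\end{applem}

\begin{proof}
Subtracting a constant, we may assume that $f(w)=0$. Let $Q$ be the Laplacian matrix of $\Gamma$ with the row and the column of $w$ removed. Then $Q$ annihilates the vector $(f(v))_{v\neq w}$. Multiplying by the adjugate matrix, we see that $\det Q$ annihilates each $f(v)$. By Kirchhoff's matrix-tree theorem $\det Q=\kappa$.
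\end{proof}

\begin{thebibliography}{SGA4.5}

\bibitem[AS16]{AramayonaSouto}
J.~Aramayona and J.~Souto, \emph{Rigidity phenomena in the mapping class group}, in: Handbook of Teichm\"uller theory, Vol.~VI, European Mathematical Society, 2016.

\bibitem[dJ96]{deJong}
A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[DM69]{DeligneMumford}
P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[Dou21]{Douba}
S.~Douba, \emph{Virtually unipotent curves in some non-NPC graph manifolds}, preprint, 2021.

\bibitem[Fuj02]{Fujiwara}
K.~Fujiwara, \emph{A proof of the absolute purity conjecture (after Gabber)}, in: Algebraic geometry 2000, Azumino, Adv. Stud. Pure Math. \textbf{36} (2002), 153--183.

\bibitem[Hir64]{Hironaka}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. \textbf{79} (1964), 109--326.

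\bibitem[Ill94]{Illusie}
L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque \textbf{223} (1994), 9--57.

\bibitem[Kas81]{Kashiwara}
M.~Kashiwara, \emph{Quasi-unipotent constructible sheaves}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 757--773.

\bibitem[Kat70]{Katz}
N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[LZ17]{LiuZhu}
R.~Liu and X.~Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. \textbf{207} (2017), 291--343.

\bibitem[Mum70]{Mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Org19]{Orgogozo}
F.~Orgogozo, \emph{Constructibilit\'e et mod\'eration uniformes en cohomologie \'etale}, Compos. Math. \textbf{155} (2019), 711--757.

\bibitem[Pet23]{Petrov}
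A.~Petrov, \emph{Geometrically irreducible $p$-adic local systems are de Rham up to a twist}, Duke Math. J. \textbf{172} (2023), 963--994.

\bibitem[Pre23]{Preis}
B.~Preis, \emph{Motivic nearby cycles functors, local monodromy and universal local acyclicity}, Dissertation, Universit\"at Regensburg, 2023, arXiv:2305.03405.

\bibitem[Sch73]{Schmid}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[SGA4.5]{SGA45}
P.~Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem[SGA7]{SGA7}
A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

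\bibitem[Shi18]{Shimizu}
K.~Shimizu, \emph{Constancy of generalized Hodge--Tate weights of a local system}, Compos. Math. \textbf{154} (2018), 2606--2642.

\bibitem[Sim97]{Simpson}
C.~Simpson, \emph{The Hodge filtration on nonabelian cohomology}, in: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 217--281.

\bibitem[ST68]{SerreTate}
J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\end{thebibliography}

\end{document}
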